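# A Moving Bump as a Mixture of Bumps: Tracking Laws of Continuous Attractor Neural Networks at Any Input Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The usefulness of a continuous attractor neural network (CANN) depends on how quickly its activity bump can follow a stimulus. For the solvable CANN of Fung, Wong and Wu, existing answers rest on truncated mode expansions. We show that the network state is exactly a mixture of undistorted bumps, whose weights obey a kinetic equation of midpoint collisions. From this we prove tracking laws without truncation and in every dimension. For weak input of strength $\alpha$, the maximum trackable speed is asymptotic to $\sqrt{3/e}\,\alpha a/\tau$, which corrects the published value $2\alpha a/(\tau\sqrt e)$. For strong input it grows as $\alpha^2$, with an explicit constant. We also determine the reaction time to a large jump $L$ at every input strength. Below an explicit critical strength $\alpha_c$ it grows as $L^{-2}e^{L^2/6a^2}$, with an explicit prefactor. At $\alpha_c$ it is of order $e^{L^2/16a^2}$, and above $\alpha_c$ it is $\tau\ln(L/a)+O(\tau)$.

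## 1 Introduction

Neural circuits that encode a continuous quantity must hold a value when input is absent and update it when the input changes. CANNs do both with a bump of activity that can rest at any position (Amari, 1977; Ben-Yishai et al., 1995). Two numbers measure how well they update: the largest speed that the bump can follow, and the time it needs to reach a displaced stimulus.

Fung, Wong and Wu (2010), hereafter FWW, studied both numbers in a model with Gaussian interactions and divisive normalization. By expanding in Hermite functions, they found that a weak stimulus at distance $s$ pulls the bump with velocity $(\alpha/\tau)se^{-s^2/8a^2}$. They noticed that this law fails for large jumps, and improved the fit numerically by adding modes. The same law underlies their two-dimensional study (Fung et al., 2009) and later reduced models (Fung and Fukai, 2019; Li et al., 2024).

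Related questions have been studied in other networks. Locking to moving stimuli was analyzed by Hansel and Sompolinsky (1998) and Folias and Bressloff (2005). Weak inputs are commonly treated by projection on the adjoint null vector (Ermentrout et al., 2010; Burak and Fiete, 2012). A strong distant input can make a bump jump instead of slide, as shown by Kim et al. (2017). Zhong et al. (2020) estimated a threshold for this, and a speed limit, in a droplet approximation.

Compared with these studies, our contributions are the following:

1. We represent the full nonlinear dynamics of the FWW model exactly, as an evolving mixture of bumps.
2. We prove that the weak-input pull is $(\alpha/\tau)se^{-s^2/6a^2}$, with an error bound that is uniform in time.
3. We bound the maximum trackable speed at every input strength, and find its exact asymptotics for weak and for strong input.
4. We find the exact threshold between sliding and jumping, and the reaction time below, at and above it.

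The exponent in item 2 can also be obtained formally by the adjoint method. To our knowledge, items 1, 3 and 4 are new.

Section 2 derives the mixture representation. Section 3 treats weak inputs, and Section 4 inputs of any strength. Section 5 extends the results to higher dimensions, and Section 6 discusses their scope. The proofs are given in the appendices.

## 2 Intrinsic Dynamics of a CANN

The synaptic input $U(x,t)$, $x\in\mathbb R$, obeys

$$
\tau\partial_tU=-U+\frac{\rho\int J(x-x')U(x',t)^2dx'}{1+k\rho\int U(x',t)^2dx'}+\alpha U_0e^{-(x-z_0(t))^2/4a^2},\qquad J(x)=\frac{Ae^{-x^2/2a^2}}{\sqrt{2\pi}\,a}.
\tag{1}
$$

The stimulus position $z_0(t)$ is piecewise continuous, and there is no noise. We assume $0<k<k_c=A^2\rho/(8\sqrt{2\pi}a)$ and write

$$
q=\sqrt{1-k/k_c},\qquad p=\frac{1-q}{2},\qquad \bar p=\frac{1+q}{2}.
$$

Without input, the stable bumps are $U_0e^{-(x-y)^2/4a^2}$, where $U_0=(1+q)A/(4\sqrt\pi ak)$.

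From now on we measure length in units of $a$ and time in units of $\tau$, and we put $u=U/U_0$ and $G(x)=e^{-x^2/4}$. Equation (1) becomes

$$
\partial_tu=-u+b\,\mathcal J(u^2)+\alpha G(x-z_0),\qquad b=\frac1{p+\bar pS},\qquad S=\frac1{\sqrt{2\pi}}\int u^2dx.
\tag{2}
$$

Here $\mathcal J$ is convolution with $\pi^{-1/2}e^{-x^2/2}$, so that $\mathcal J(G^2)=G$.

### The Mixture Representation

Let $K(y)=e^{-y^2/8}$. Completing the square gives

$$
G(x-y)G(x-y')=K(y-y')\,G\Big(x-\frac{y+y'}2\Big)^2 .
\tag{3}
$$

Thus two bumps excite a third bump of the same shape at their midpoint. For finite measures $\mu$ and $\nu$, define the measure $Q(\mu,\nu)$ by

$$
\int f\,dQ(\mu,\nu)=\iint f\Big(\frac{y+y'}2\Big)K(y-y')\,\mu(dy)\,\nu(dy').
$$

**Proposition 1.** *If $u(\cdot,0)=G*\mu_0$ for a finite positive measure $\mu_0$, then $u(\cdot,t)=G*\mu_t$ for all $t\ge0$, where $\mu_t$ is positive and*

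$$
\dot\mu=-\mu+b\,Q(\mu,\mu)+\alpha\delta_{z_0(t)},\qquad S=\iint K(y-y')\,\mu(dy)\mu(dy').
\tag{4}
$$

*The support of $\mu_t$ stays in any closed convex set that contains the support of $\mu_0$ and the stimulus path.*

The proof is in Appendix A. Midpoint collision models are familiar in kinetic theory (Degond et al., 2014). Here they arise with a Gaussian collision rate, a global normalization and a source.

Let $M$ be the mass of $\mu$, and let $H(m)=m^2/(p+\bar pm^2)$. We have $H(1)=1$ and $H'\le2p<1$ on $[1,\infty)$. Hence $m=H(m)+\alpha$ has exactly one root $m_\alpha>1$, which is the height of a bump resting on a static stimulus. Since $\dot M=-M+bS+\alpha$ and $0\le bS\le H(M)$,

$$
\min(1,\alpha)\le M(t)\le m_\alpha\qquad\text{whenever }1\le M(0)\le m_\alpha .
\tag{5}
$$

### The Measures of Tracking Performance

As in FWW, the decoded position is the center of mass,

$$
\bar z=\frac{\int xu\,dx}{\int u\,dx}=\frac1M\int y\,d\mu .
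$$

For a moving stimulus we take $\mu_0=\delta_0$ and $z_0=vt$. The speed $v$ is *tracked* if $E(t)=\int|y-z_0|\,d\mu$ stays bounded. Since $\mu_t$ is supported in $[0,vt]$, this is equivalent to a bounded lag $vt-\bar z$. We do not assume that the tracked speeds form an interval, and define

$$
v_-=\sup\{v:\text{all speeds in }[0,v]\text{ are tracked}\},\qquad v_+=\sup\{v: v\text{ is tracked}\}.
$$

For an abrupt change, the network rests on a stimulus at $L>0$, which jumps to the origin at $t=0$. Thus $\mu_0=m_\alpha\delta_L$ and $z_0=0$. The *reaction time* $T$ is the first time at which $\bar z\le\theta$, for a fixed threshold $\theta>0$.

## 3 Tracking Dynamics in the Weak Input Limit

A stimulus at distance $s$ from the bump deposits mass at $s$. Collisions with the bump carry this mass to $s/2$, then to $s/4$, and so on. The collision factors multiply to $K(s)K(s/2)K(s/4)\cdots=e^{-s^2/6}$. This suggests that the pull is

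$$
\psi(s)=se^{-s^2/6},\qquad\text{which satisfies}\qquad 2K(s)\psi(s/2)=\psi(s).
\tag{6}
$$

**Theorem 1.** *There are constants $\alpha_0,C>0$, depending only on $k/k_c$, with the following property. Let $\alpha\le\alpha_0$ and $\mu_0=m_0\delta_{y_0}$, where $1\le m_0\le m_\alpha$. For any stimulus path there is a Lipschitz function $z(t)$, with $z(0)=y_0$, such that for almost all $t\geq0$*

$$
\sup_x|u(x,t)-G(x-z)|\le C\alpha,\qquad |\dot z-\alpha\psi(z_0-z)|\le C\alpha^2 .
\tag{7}
$$

Appendix B proves the theorem and the two consequences below. The FWW pull $se^{-s^2/8}$ comes from projecting on the right eigenfunction $G'$ of a non-symmetric kernel. The left eigenfunction is $GG'$, and its overlap with the stimulus is proportional to $\psi(s)$.

### 3.1 The Condition for Successful Tracking

The maximum of $\psi$ is $\sqrt{3/e}$, attained at $s=\sqrt3$. Consequently

$$
v_\pm=\sqrt{3/e}\;\alpha+O(\alpha^2)\qquad(\alpha\to0).
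\tag{8}
$$

The FWW value $2\alpha/\sqrt e$ is therefore too large by the factor $2/\sqrt3$, however weak the input.

### 3.2 The Reaction Time

For fixed $L>\theta$,

$$
\lim_{\alpha\to0}\alpha T=\int_\theta^L e^{s^2/6}\,\frac{ds}s .
\tag{9}
$$

For small $L$ this reduces to the logarithmic law of FWW. For large $L$ it exceeds their weak-input prediction by a factor asymptotic to $\frac34e^{L^2/24}$.

## 4 Tracking Dynamics at Any Input Strength

### 4.1 Tracking a Moving Stimulus

Define

$$
\alpha_*=\frac q{1+q},\qquad \Sigma(v)=\int_0^\infty e^{-t-v^2t^2/8}dt .
$$

**Theorem 2.**

*(a) For every $\alpha>0$ we have $\alpha/(\sqrt2\,m_\alpha)\le v_-\le v_+<\infty$.*

*(b) Every speed with $\alpha^2\Sigma(v)>\alpha_*^2$ is tracked.*

*(c) Condition (b) is asymptotically sharp. As $\alpha\to\infty$,*

$$
v_\pm\sim\sqrt{2\pi}\,\Big(\frac{1+q}{q}\Big)^2\alpha^2 .
\tag{10}
$$

The proof is in Appendix C. The mechanism behind (10) differs from that behind (8). A fast stimulus leaves a long, low wake, which contributes $\alpha^2\Sigma(v)$ to $S$. If this exceeds $\alpha_*^2$, the resulting inhibition extinguishes any bump left behind. Below this level, at high speed, the old bump survives and the decoded position falls ever further back.

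### 4.2 Tracking an Abrupt Change in the Stimulus

If the old and new positions were infinitely far apart, their heights $m$ and $n$ would interact only through the inhibition:

$$
\dot m=-m+\frac{m^2}{p+\bar p(m^2+n^2)},\qquad
\dot n=-n+\frac{n^2}{p+\bar p(m^2+n^2)}+\alpha,
\tag{11}
$$

with $(m,n)(0)=(m_\alpha,0)$. For $0\le\gamma\le\min\{1,q/\sqrt{1-q^2}\}$, define

$$
m_+(\gamma)=\frac{1+\sqrt{q^2-(1-q^2)\gamma^2}}{(1+q)(1+\gamma^2)},\qquad
\Phi(\gamma)=\gamma(1-\gamma)\,m_+(\gamma),\qquad
\alpha_c=\max_\gamma\Phi(\gamma).
\tag{12}
$$

For example, $\alpha_c\to(\sqrt2-1)/2$ as $k/k_c\to0$.

For $\alpha\le\alpha_c$, let $\gamma$ be the smallest root of $\Phi(\gamma)=\alpha$. It is the limiting ratio $n/m$ in (11). For $\alpha>\alpha_c$, the limits $n_\infty=\lim n(t)$ and $B=\lim e^tm(t)$ exist and are positive (Appendix E).

**Theorem 3.** *Fix $k/k_c$, $\alpha>0$ and $\theta>0$. The reaction time is finite for every $L$. As $L\to\infty$, it behaves as follows.*

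*(a) If $\alpha<\alpha_c$, then*

$$
T=\frac1\gamma\int_1^Le^{s^2/6}\,\frac{ds}s+O\big(e^{L^2/12}\big)\sim\frac{3\,e^{L^2/6}}{\gamma L^2}.
$$

*(b) If $\alpha=\alpha_c$, then $T$ lies between two positive constant multiples of $e^{L^2/16}$.*

*(c) If $\alpha>\alpha_c$, then*

$$
T=\ln\frac L\theta+\ln\frac B{n_\infty}+o(1).
$$

The proof is in Appendices D–F.

In case (a), the old bump survives and slides to the stimulus. The weak-input law (9) persists, with $\alpha$ replaced by $\gamma$. In case (c), the old bump decays where it stands while activity builds up at the stimulus. In case (b), the state of coexistence is marginal. The overlap of the two bumps adds inhibition of order $e^{-L^2/8}$, and this removes the old bump before it has moved appreciably.

## 5 Dynamics of a Higher-Dimensional CANN

On $\mathbb R^d$, take $J(x)=A(2\pi a^2)^{-d/2}e^{-|x|^2/2a^2}$, so that

$$
k_c=\frac{A^2\rho}{2^{d+2}(2\pi a^2)^{d/2}} .
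$$

Let $U_0$ again be the height of the stable bump. The same rescaling gives (2), with $S=(2\pi)^{-d/2}\int u^2dx$ and with the kernel $\pi^{-d/2}e^{-|x|^2/2}$ for $\mathcal J$. Identity (3) and Proposition 1 are unchanged, and the dimension does not appear in (4).

For straight motion or a jump, $\mu_t$ stays on a line. The dynamics is then exactly that of the one-dimensional network with the same $k/k_c$. Hence (8), (9) and Theorems 2 and 3 hold in every dimension. In addition, the two sufficient conditions for tracking in Theorem 2 are proved for arbitrary curved paths of speed at most $v$.

## 6 Discussion and Conclusions

The mixture representation replaces a hierarchy of signed mode amplitudes by one positive measure. Positivity is what makes estimates possible for strong inputs and over exponentially long times. We have used it to correct the weak-input laws of FWW, and to show that both tracking laws change form as the input grows. The maximum speed changes from linear to quadratic in $\alpha$. The reaction time drops from exponential in $L^2$ to logarithmic in $L$ at a sharp threshold.

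The results have limits. They concern a noiseless network on an unbounded domain, with the Gaussian kernel and input of (1). At intermediate $\alpha$ we have only bounds on the maximum speed, and we have not proved that $v_-=v_+$ at fixed $\alpha$. We have not determined the constant in Theorem 3(b). No simulations were performed.

## Appendix A: The Mixture Equation

Throughout the appendices, $c$ and $C$ denote positive constants that may change from line to line. Differential relations hold for almost every $t$.

*Proof of Proposition 1.* We read (4) in the integrated form

$$
\mu_t=e^{-t}\mu_0+\int_0^te^{-(t-t')}\big[bQ(\mu_{t'},\mu_{t'})+\alpha\delta_{z_0(t')}\big]dt'.
$$

The map $\mu\mapsto bQ(\mu,\mu)$ is Lipschitz in total variation on positive measures of bounded mass. Picard iteration therefore gives a unique local solution, and it preserves positivity and the stated support condition. The solution is global because $\dot M\le-M+1/\bar p+\alpha$.

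By (3) and $\mathcal J(G^2)=G$, the function $G*\mu_t$ solves (2), with $S$ as in (4). The right side of (2) is locally Lipschitz on $L^2$, so there is no other solution. ∎

We need two estimates on the mass far from the stimulus.

**Lemma 1.**

*(i) Suppose that $|\dot z_0|\le v$, and that $b\,(K*\mu)(y)\le\varrho<1$ for $|y-z_0|\ge R$ and all large $t$. Then $E$ is bounded.*

*(ii) Let $z_0=0$, $r>0$ and $N_r=\mu([r,\infty))$. Whenever $b\,K*\mu\le1/4$ on $[r,\infty)$, we have $\dot N_r\le-N_r/2$.*

*Proof.* (i) Convexity of $|y-z_0|$ gives

$$
\dot E\le-E+\int|y-z_0|\,b\,(K*\mu)\,d\mu+vM\le-(1-\varrho)E+R/\bar p+vM .
$$

(ii) A midpoint lies in $[r,\infty)$ only if one of the two colliding points does. Hence $\dot N_r\le-N_r+2\int_{[r,\infty)}b\,(K*\mu)\,d\mu$. ∎

## Appendix B: The Motion of a Concentrated Bump

Put $\phi=1-K$, which is comparable to $\min(y^2,1)$. With $\omega=K(y/2)$ we have $K(y)=\omega^4$, and so

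$$
2K(y)\phi(y/2)=\frac{2\omega^4}{1+\omega+\omega^2+\omega^3}\,\phi(y)\le\min\{\tfrac12,\,2K(y)\}\,\phi(y).
\tag{B.1}
$$

Consider positive measures $\beta_t$ that solve

$$
\dot\beta=-\beta+b(t)Q(\beta,\beta)+F_t ,
$$

where $0<b\le1/p$ and $F_t$ is a positive measure of bounded mass $|F|$. Let $m$ be the mass of $\beta$, and let $S_\beta=\int K*\beta\,d\beta$. Define the position $z$ and the distortion $D$ by

$$
\int\psi(y-z)\,d\beta=0,\qquad D=\int\phi(y-z)\,d\beta .
$$

**Lemma 2.** *As long as $m$ stays in a fixed compact subset of $(0,\infty)$ and $D$ is small, a root $z$ given at the initial time continues as a Lipschitz function of $t$. Moreover,*

$$
\Big|\int f\,d\beta-mf(z)\Big|\le C\|f\|_{C^2}D\quad\text{for all }f\in C^2_b,
\tag{B.2}
$$

$$
\dot m=-m+bS_\beta+|F|,\qquad m^2-CD\le S_\beta\le m^2,
\tag{B.3}
$$

$$
\dot z=\frac{\int\psi(y-z)\,dF+O(D^2)}{m+O(D)},
\tag{B.4}
$$

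$$
\dot D\le-D+2bm\int K(y-z)\,\phi\Big(\frac{y-z}2\Big)d\beta+|F|+CD\,(D+|F|).
\tag{B.5}
$$

*Proof.* Translate so that $z=0$ at the time considered. Taylor's formula near $0$, and boundedness elsewhere, give

$$
|f(y)-f(0)-f'(0)\psi(y)|\le C\|f\|_{C^2}\,\phi(y).
$$

Integrating against $\beta$ proves (B.2). In particular $\int\psi'd\beta=m+O(D)$, so the implicit function theorem continues $z$.

Put $\nu=\beta-m\delta_0$. Then $Q(\beta,\beta)=2mQ(\beta,\delta_0)-m^2\delta_0+Q(\nu,\nu)$. Applying (B.2) in each of the two variables of $Q(\nu,\nu)$, we obtain

$$
\int f\,dQ(\beta,\beta)=2m\int K(y)f(y/2)\,d\beta-m^2f(0)+O(\|f\|_{C^4}D^2).
\tag{B.6}
$$

The choice $f=1$ gives (B.3). For $f=\psi$, the first term of (B.6) vanishes by (6) and the definition of $z$. Differentiating the equation that defines $z$ then gives (B.4).

For $f=\phi$, differentiation of $D$ produces the additional term $-\dot z\int\phi'd\beta$. This is $O(|\dot z|D)$ by (B.2), and $|\dot z|\le C(|F|+D^2)$. This proves (B.5). ∎

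We also use the elementary bound

$$
\beta(\{|y-z|>\delta\})\le CD/\delta^2,\qquad 0<\delta\le1 .
\tag{B.7}
$$

*Proof of Theorem 1.* Take $\beta=\mu$ and $F=\alpha\delta_{z_0}$. Initially $D=0$ and $m=1+O(\alpha)$.

While $|m-1|$ and $D$ are below a small fixed constant, $bm$ is close to $1$. For small $\alpha$, (B.1) and (B.5) then give $\dot D\le-D/4+\alpha$, so $D\le4\alpha$. Next, (B.3) gives $\dot m=-m+H(m)+O(\alpha)$. Since $H'(1)<1$, we get $|m-1|\le C\alpha$.

For small $\alpha$ the solution therefore never leaves this region. Now (7) follows from (B.2) and (B.4). ∎

*Proof of (8).* The lag $s=vt-z$ starts at $0$ and obeys $\dot s=v-\alpha\psi(s)+O(\alpha^2)$.

If $0\le v<\sqrt{3/e}\,\alpha-C\alpha^2$, then $s$ cannot leave $[-\sqrt3,\sqrt3]$. By (B.2), $K*\mu(y)=K(y-z)+O(\alpha)$. Lemma 1(i) shows that $v$ is tracked.

If $v>\sqrt{3/e}\,\alpha+C\alpha^2$, then $s\to\infty$. By (B.7), a mass of at least $1/2$ stays within distance $1$ of $z$, so $E\to\infty$. ∎

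*Proof of (9).* The support lies in $[0,L]$, so (B.2) gives $\bar z=z+O(\alpha)$ for fixed $L$. In the slow time $\alpha t$, the position obeys $z'=-\psi(z)+O(\alpha)$. Integration gives (9). ∎

## Appendix C: The Maximum Trackable Speed

### C.1 A Lower Bound at Every Strength

Let $|\dot z_0|\le v$, in any dimension. Let $Y$ and $Y'$ be independent with law $\mu/M$, measured from $z_0(t)$. Put $V=\langle|Y|^2\rangle$ and $V_1=V-|\langle Y\rangle|^2$. Equation (4) gives

$$
\dot V=bM\Big[\Big\langle K(Y-Y')\Big|\frac{Y+Y'}2\Big|^2\Big\rangle-V\langle K(Y-Y')\rangle\Big]-\frac\alpha MV-2\dot z_0\cdot\langle Y\rangle .
$$

Since $1-|y|^2/8\le K(y)\le1$, the bracket is at most

$$
(V-V_1/2)-V(1-V_1/4)=V_1(V-2)/4 .
$$

While $V\le2$, it follows that $\dot V\le-\alpha V/m_\alpha+2v\sqrt V$. We have $V(0)=0$. If $v<\alpha/(\sqrt2m_\alpha)$, then $V\le(2vm_\alpha/\alpha)^2<2$ for all time. This proves the lower bound in Theorem 2(a).

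### C.2 Extinction of Activity Left Behind

Again let $|\dot z_0|\le v$, in any dimension. Write $\mu=\mu^f+\mu^r$, where

$$
\mu^f_t=\alpha\int_0^te^{-t'}\delta_{z_0(t-t')}\,dt'
$$

is the directly driven part and $\mu^r\ge0$. Let $S_f$ and $S_r$ be the values of $S$ for these two measures. Then $S\ge S_f+S_r$, and

$$
\liminf_{t\to\infty}S_f\ge\alpha^2\int_0^\infty\!\!\int_0^\infty e^{-t'-t''}K\big(v(t'-t'')\big)\,dt'dt''=\alpha^2\Sigma(v).
$$

The kernel $K$ is positive definite with $K(0)=1$, so the Cauchy–Schwarz inequality gives $K*\mu^r\le\sqrt{S_r}$. Therefore

$$
b\,K*\mu^r\le\frac{\sqrt{S_r}}{p+\bar pS_f+\bar pS_r}\le\frac1{2\sqrt{\bar p\,(p+\bar pS_f)}} .
$$

The last expression is less than $1$ exactly when $S_f>\alpha_*^2$. Also, $K*\mu^f(y)\to0$ as $|y-z_0(t)|\to\infty$, uniformly in $t$. Lemma 1(i) now proves Theorem 2(b).

The function $\Sigma$ is decreasing, and $\Sigma(v)\sim\sqrt{2\pi}/v$. This gives the lower bound in (10).

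### C.3 Survival of the Old Bump

Fix $0<\epsilon<1$. We show that there is a speed $v_\epsilon$, independent of $\alpha$, such that $v$ is not tracked if

$$
v\ge v_\epsilon\qquad\text{and}\qquad\sqrt{2\pi}\,\alpha^2/v\le(1-\epsilon)\alpha_*^2 .
$$

This proves that $v_+<\infty$ and gives the upper bound in (10). Under these conditions $\eta=\alpha/v\le Cv^{-1/2}$ is small. The constants below do not depend on $\alpha$ or $v$.

*The wake.* With $b(t)$ taken from the true solution, let $\sigma$ solve

$$
\dot\sigma=-\sigma+bQ(\sigma,\sigma)+\alpha\delta_{vt},\qquad\sigma_0=0 .
$$

Monotone iteration from zero constructs $\sigma$ and shows that $0\le\sigma\le\mu$. The function $w=G*\sigma$ satisfies

$$
w(t)=G*\mu^f_t+\int_0^te^{-(t-t')}\,b\,\mathcal J(w^2)\,dt'.
$$

We have $\|G*\mu^f\|_\infty\le2\sqrt\pi\,\eta$ and $S_f\le\alpha^2\Sigma(v)\le\sqrt{2\pi}\alpha^2/v$. The operator $\mathcal J$ has norm $\sqrt2$ on $L^\infty$ and on $L^2$.

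For small $\eta$, a continuity argument gives $\|w\|_\infty\le4\sqrt\pi\,\eta$. Using this bound in $L^2$ gives $\sup_t\|w\|_2\le(1+C\eta)\sup_t\|G*\mu^f\|_2$. Since $K*\sigma=(2\pi)^{-1/2}G*w$, we conclude that

$$
K*\sigma\le C\eta,\qquad S_\sigma\le(1-\epsilon/2)\,\alpha_*^2 .
$$

*The bump.* Apply Lemma 2 to $\beta=\mu-\sigma$, for which $F=2bQ(\beta,\sigma)$. Put $m_*=1/(2\bar p)<1$, and consider the region where $m_*\le m\le2$ and $D$ is small. There $|F|\le C\eta$ and $S=S_\beta+S_\sigma+O(\eta)$.

The function $m/(p+\bar pm^2)$ decreases for $m\ge m_*$. Hence

$$
bm\le\frac{2}{1+4p\bar p}+CD,
$$

which is below $2$ by a fixed margin. By (B.1) and (B.5), $\dot D\le-cD+C\eta$, so $D\le C\eta$.

At $m=2$ we have $\dot m\le-2+H(2)+C\eta<0$. At $m=m_*$ we have

$$
\dot m\ge-m_*+\frac{m_*^2}{p+\bar p\,[m_*^2+(1-\epsilon/2)\alpha_*^2]}-C\eta>0
$$

for small $\eta$, because $p+\bar p(m_*^2+\alpha_*^2)=m_*$.

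The solution therefore stays in the region. By (B.4), $|\dot z|\le C\eta<v/2$. By (B.7), $E\to\infty$. ∎

## Appendix D: Capture by a Static Stimulus

This appendix adapts the method of moving planes (Gidas et al., 1979), in the form with decaying errors used by Poláčik (2007). The method suits our problem because it is insensitive to the time dependence of $b$.

**Lemma 3.** *There is a constant $c_0>0$, depending only on $p$ and $\alpha$, with the following property. Let $z_0=0$, and let $\mu_t$ be supported in $[0,L]$ and satisfy the bounds (5). Suppose that*

$$
\mu_{t_1}((\Lambda,\infty))\le c_0\,G(\Lambda)
$$

*for some $\Lambda\ge1$. Then $\bar z(t)\le\theta$ for all $t\ge t_1+C+2\ln(1+L)$, where $C$ depends only on $p,\alpha,\Lambda$ and $\theta$.*

*Proof.* For $\lambda,\xi>0$, define

$$
u_\pm=u(\lambda\pm\xi),\qquad W=u_+-u_-,\qquad\chi(\xi)=\min(\xi,1),\qquad\Delta_\lambda=\sup_{\xi>0}\frac{W^+}{\chi},
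$$

where $W^+=\max(W,0)$. The derivatives of $u$ are uniformly bounded, and a Gaussian centered at $y\le\lambda$ contributes nonpositively to $W$. Hence

$$
|\Delta_\lambda-\Delta_{\lambda'}|\le C|\lambda-\lambda'|,\qquad\Delta_\lambda\le C\mu((\lambda,\infty)).
\tag{D.1}
$$

*Step 1: a fixed plane.* We claim that, for suitable $c$ and $C$ independent of $\lambda$,

$$
\Delta_\lambda(t')\le c\,\chi(\lambda)G(\lambda)\quad\Longrightarrow\quad\Delta_\lambda(t)\le C\Delta_\lambda(t')\,e^{-(t-t')/2}\quad(t\ge t').
\tag{D.2}
$$

Take $t'=0$. Put

$$
\Gamma(\xi)=G(\lambda-\xi)-G(\lambda+\xi)=G(\lambda-\xi)(1-e^{-\lambda\xi}),\qquad Z=W+\alpha(1-e^{-t})\Gamma .
$$

Equation (2) gives

$$
\partial_tZ=-Z+b\int_0^\infty j(\xi,\xi')\,[(u_++u_-)W](\xi')\,d\xi',
$$

where $j=\pi^{-1/2}[e^{-(\xi-\xi')^2/2}-e^{-(\xi+\xi')^2/2}]$. This kernel is nonnegative, and $\int_0^\infty j\,d\xi'\le\sqrt2\chi(\xi)$.

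Let $\zeta=\sup Z^+/\chi$, so that $\zeta\ge\Delta_\lambda$ and $\zeta(0)=\Delta_\lambda(0)$. With $C_1=\sqrt2/p$, for $0\le t_a\le t$,

$$
\zeta(t)\le e^{-(t-t_a)}\zeta(t_a)+C_1\int_{t_a}^te^{-(t-t'')}\sup_\xi\,[(u_++u_-)W^+]\,dt''.
\tag{D.3}
$$

Since $u\le m_\alpha$, this gives $\zeta\le C\zeta(0)$ on $[0,1]$.

Choose $R$ so that $2m_\alpha G(R)\le1/(4C_1)$. For $0<\xi\le\lambda+R$ we have

$$
\Gamma(\xi)\ge\tfrac12G(R)G(\lambda)\chi(\lambda)\chi(\xi).
$$

Suppose that $t\ge1$ and

$$
\zeta\le\min\Big\{\frac\alpha4G(R)G(\lambda)\chi(\lambda),\ \frac1{4C_1}\Big\}.
\tag{D.4}
$$

Then $W\le0$ for $\xi\le\lambda+R$. For $\xi>\lambda+R$, the support condition gives $u_-\le m_\alpha G(R)$, and also $u_+\le u_-+\zeta$. In both ranges, $(u_++u_-)W^+\le\zeta/(2C_1)$.

By (D.3) and Gronwall's inequality, $\zeta(t)\le\zeta(1)e^{-(t-1)/2}$ as long as (D.4) holds. For small $c$, (D.4) holds strictly at $t=1$, and so it persists. This proves (D.2).

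*Step 2: moving the plane.* For small $c_0$, (D.1) shows that (D.2) applies at $\lambda=\Lambda$ and $t'=t_1$. Put $\lambda_1=\min(\theta/2,1)$, and let $\delta>0$ be the minimum of $c\chi(\lambda)G(\lambda)$ on $[\lambda_1,\Lambda]$.

After a bounded time, $\Delta_\lambda\le\delta/2$. By (D.1), we may then decrease $\lambda$ by a fixed amount and apply (D.2) again. After finitely many steps we obtain

$$
\Delta_{\lambda_1}(t)\le Ce^{-(t-t_1)/2},
$$

with $C$ independent of $L$.

*Step 3: the center of mass.* For $x\ge2\lambda_1$ we now have $u(x)\le m_\alpha G(x-2\lambda_1)+\Delta_{\lambda_1}$. Since $K*\mu=(2\pi)^{-1/2}G*u$, the hypothesis of Lemma 1(ii) holds for some fixed $r$ after a bounded time. Hence

$$
\int_{[r,\infty)}(1+y)\,d\mu\le C(1+L)e^{-(t-t_1)/2}.
$$

For any $\xi_1>0$, with $W$ taken at $\lambda_1$,

$$
2\sqrt\pi\,M(\bar z-\lambda_1)=\int_0^\infty\xi W\,d\xi\le\xi_1^2\Delta_{\lambda_1}+\int_{\lambda_1+\xi_1}^\infty xu\,dx .
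$$

Fix $\xi_1$ so large that the mass in $[0,r)$ contributes less than $\theta\min(1,\alpha)/2$ to the last integral. The remaining terms are at most $C(1+L)e^{-(t-t_1)/2}$. The lemma follows. ∎

Taking $t_1=0$ and $\Lambda=\max(L,1)$ shows that $T$ is always finite.

## Appendix E: The Two-Amplitude System

System (11) is competitive: each right side is nonincreasing in the other variable. We use two standard facts about such systems (Smith, 1995). The order "smaller $m$ and larger $n$" between two solutions is preserved in time. A solution with $\dot m\le0\le\dot n$ initially keeps these signs.

Our solution is bounded and starts with $(\dot m,\dot n)=(-\alpha,\alpha)$. It therefore converges monotonically to an equilibrium. Every equilibrium has $m\le1<m_\alpha$ and $n\ge0$. By comparison, the limit has the largest $m$ among all equilibria.

At an equilibrium with $m>0$, write $n=\gamma'm$. Then

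$$
m=p+\bar p(1+\gamma'^2)m^2,\qquad\alpha=\gamma'(1-\gamma')m .
$$

The larger root of the first equation is $m_+(\gamma')$, so $\alpha\le\Phi(\gamma')$.

If $\alpha>\alpha_c$, there is no such equilibrium. Then $m\to0$ and $n\to n_\infty>0$. Writing the first equation of (11) as $\dot m=(-1+bm)m$, we see that $m$ decays exponentially. Hence $e^tm\to B=m_\alpha\exp\int_0^\infty bm\,dt$.

If $\alpha\le\alpha_c$, every such equilibrium has $\gamma'\ge\gamma$. Since $m_+$ is strictly decreasing, the limit is

$$
P(\gamma)=\big(m_+(\gamma),\,\gamma m_+(\gamma)\big).
$$

Each factor of $\Phi$ in (12) is log-concave, and $(\ln\Phi)''<0$. At the right end of the domain, $(\ln\Phi)'\to-\infty$. Thus $\Phi$ has a unique maximum, which is interior and nondegenerate. We have $\Phi'(\gamma)>0$ if $\alpha<\alpha_c$, and $\Phi'(\gamma)=0$ if $\alpha=\alpha_c$. In both cases $\gamma<1/2$, because

$$
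\Phi'=(1-2\gamma)m_++\gamma(1-\gamma)m_+',\qquad m_+'<0 .
$$

With $h=2\bar pm_+(\gamma)$, the Jacobian at $P(\gamma)$ is

$$
\mathbf A=\begin{pmatrix}1-h&-h\gamma\\-h\gamma^2&2\gamma-1-h\gamma^3\end{pmatrix}.
$$

Implicit differentiation gives $m_+'=-h\gamma m_+/[h(1+\gamma^2)-1]$, and therefore

$$
\det\mathbf A=(h-1)(1-2\gamma)-h\gamma^3=\frac{h(1+\gamma^2)-1}{m_+}\,\Phi'(\gamma).
$$

Here $h(1+\gamma^2)-1=\sqrt{q^2-(1-q^2)\gamma^2}>0$, so $\det\mathbf A\ge0$. This forces $h>1$, and hence the trace is negative. Thus $P(\gamma)$ is linearly stable for $\alpha<\alpha_c$, and has a simple zero eigenvalue for $\alpha=\alpha_c$.

## Appendix F: The Reaction Time

In this appendix, constants are independent of $L$. Let $(m^\infty,n^\infty)$ denote the solution of (11). The measure $m^\infty\delta_L+n^\infty\delta_0$ solves (4) up to an error $O(K(L))$ in total variation. Gronwall's inequality gives

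$$
\|\mu_t-m^\infty\delta_L-n^\infty\delta_0\|_{TV}\le CK(L)e^{Ct}.
\tag{F.1}
$$

### F.1 Inputs Above the Threshold

For $t\le2\ln L$, (F.1) gives

$$
\bar z=\frac{Lm^\infty}{m^\infty+n^\infty}+o(1).
$$

The ratio $m^\infty/(m^\infty+n^\infty)$ is decreasing and asymptotic to $Be^{-t}/n_\infty$. This proves Theorem 3(c).

### F.2 The State of Coexistence

Let $\alpha\le\alpha_c$. Since $\mu$ is supported in $[0,L]$, the atom $n=\mu(\{0\})$ obeys $\dot n=-n+bn^2+\alpha$ exactly. We apply Lemma 2 to $\beta=\mu-n\delta_0$. With $\kappa=\int K\,d\beta$, we have

$$
F=2bnQ(\beta,\delta_0),\qquad|F|=2bn\kappa,\qquad S=S_\beta+2n\kappa+n^2 .
$$

Put $X=(m,n)-P(\gamma)$. We first choose a small $\epsilon_0$, and then a time $t_0$ at which the solution of (11) is within $\epsilon_0/2$ of $P(\gamma)$. By (F.1), for large $L$,

$$
|X(t_0)|<\epsilon_0,\qquad z(t_0)=L+O(K(L)),\qquad D(t_0)=O(K(L)).
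$$

We claim that, for a sufficiently large constant $z_1$ and as long as $|X|\le\epsilon_0$ and $z\ge z_1$,

$$
D+\kappa\le CK(z),\qquad\dot z=-\psi(z)\big[\gamma+O(|X|)+O(e^{-z^2/12})\big].
\tag{F.2}
$$

*The distortion.* Split $D=D_{\rm in}+D_{\rm out}$ according to whether $|y-z|\le z/2$ or not. Let $o(1)$ refer to $z\to\infty$. The function

$$
K(y)-K(z)-K'(z)\psi(y-z)
$$

is at most $o(1)\phi(y-z)$ in the inner region, by Taylor's formula. It is at most $(1+o(1))\phi(y-z)$ in the outer region. Integrating against $\beta$ gives

$$
\kappa\le mK(z)+D_{\rm out}+o(1)D .
\tag{F.3}
$$

Inserting (B.1) and (F.3) into (B.5), we find

$$
\dot D\le-D+\tfrac12bm\,D_{\rm in}+2bn\,D_{\rm out}+o(1)D+CD^2+CK(z).
$$

While $D$ is small, $bm$ is close to $1$ and $bn$ is close to $\gamma<1/2$. Hence $\dot D\le-cD+CK(z)$. Also $|\dot z|\le C(D+K(z))$ by (B.4). The ratio $D/K(z)$ thus satisfies

$$
\frac d{dt}\frac D{K(z)}\le-\Big(c-\frac{z|\dot z|}4\Big)\frac D{K(z)}+C .
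$$

Choose $C'$ larger than both $2C/c$ and the initial ratio. Then choose $z_1$ so large that $D\le C'K(z)$ makes $D$ small and $z|\dot z|/4\le c/2$. The ratio cannot cross $C'$. Together with (F.3), this proves the first part of (F.2).

*The drift.* We have $\int\psi(y-z)\,dF=2bn\int f\,d\beta$, where

$$
f(y)=K(y)\,\psi(y/2-z)=K(z)\,(y/2-z)\,e^{-(y-z/2)^2/6}.
$$

Here $f(z)=-\psi(z)/2$ and $\|f\|_{C^2}\le CzK(z)$. By (B.2) and (B.4),

$$
\dot z=-bn\,\psi(z)+O\big(zK(z)^2\big).
$$

Since $K(z)^2=e^{-z^2/6}e^{-z^2/12}$, this proves the second part of (F.2). The constant in $O(|X|)$ does not depend on $t_0$. For small $\epsilon_0$ and large $z_1$, we therefore have

$$
\gamma/2\le-\dot z/\psi(z)\le2\gamma .
\tag{F.4}
$$

Finally, by (B.3), the pair $(m,n)$ solves (11) up to an error $O(D+\kappa)$.

### F.3 Inputs Below the Threshold

By linear stability, we can choose the Euclidean norm $|X|$ so that

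$$
\frac d{dt}|X|\le-c|X|+CK(z)\qquad\text{for }|X|\le\epsilon_0 .
$$

For large $z_1$, the bound $|X|\le\epsilon_0$ then persists until the time $t_1$ at which $z=z_1$. Since $z$ decreases, $|X|\le Ce^{-c(t-t_0)}+CK(z)$.

Divide the second part of (F.2) by $\psi(z)$ and integrate over $[t_0,t_1]$. Using (F.4) to change variables in the error term, we get

$$
\gamma(t_1-t_0)=\int_{z_1}^{z(t_0)}\frac{ds}{\psi(s)}+O(1)+O\Big(\int_{z_1}^{z(t_0)}e^{s^2/12}\,\frac{ds}s\Big)=\int_1^L\frac{ds}{\psi(s)}+O\big(e^{L^2/12}\big).
$$

It remains to compare $T$ with $t_1$. On $[0,t_0]$, (F.1) gives $\bar z\ge cL$. On $[t_0,t_1]$, (B.7) gives $\bar z\ge c(z_1-1)$, which exceeds $\theta$ for large $z_1$. Hence $T\ge t_1$.

For the upper bound, (B.2) gives

$$
K*\mu(y)=mK(y-z)+nK(y)+O(D).
$$

So there is a constant $R$, independent of $z_1$ once $z_1$ is large, such that $b\,K*\mu\le1/4$ on $[z+R,\infty)$. Put $\Lambda=z_1+1+R$. By (F.4), $z$ spends a time of at least $1/(2\gamma\psi(z_1))$ in $[z_1,z_1+1]$. Lemma 1(ii) gives

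$$
\mu_{t_1}([\Lambda,\infty))\le m_\alpha\exp\Big(-\frac{e^{z_1^2/6}}{4\gamma z_1}\Big).
$$

For large $z_1$ this is less than $c_0G(\Lambda)$. Lemma 3 yields $T\le t_1+C+2\ln(1+L)$, which proves Theorem 3(a).

### F.4 The Critical Input

Let $\alpha=\alpha_c$, and write $K_L=K(L)$. We work under the assumption $|z-L|\le1/L$, so that $K(z)\asymp K_L$. By (F.4), this assumption holds during any time of order $e^{L^2/16}$ for which $|X|\le\epsilon_0$.

*The leading perturbation.* Put $g(y)=e^{-y^2/6}$ and $\tilde m=\int g(y-z)\,d\beta=m+O(K_L)$. Three facts determine the evolution of $\tilde m$:

- Since $K(y)g(y/2)=g(y)$, (B.6) gives $\int g(y-z)\,dQ(\beta,\beta)=\tilde m^2+O(D^2)$.
- Since $g'=-\psi/3$, the term containing $\dot z$ vanishes.
- By (B.2), $\int g(y-z)\,dF=2bnK(z)\int g(y-z/2)\,d\beta=o(K_L)$.

Therefore $\dot{\tilde m}=-\tilde m+b\tilde m^2+o(K_L)$.

Since $K\ge g$, (B.6) also gives $\tilde m^2-CD^2\le S_\beta\le\tilde m^2+CD$. By (B.7) with $\delta=1/z$, we have $\kappa\ge cK_L$. Hence

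$$
S=\tilde m^2+n^2+S_1,\qquad S_1\asymp K_L .
$$

Redefine $X=(\tilde m,n)-P(\gamma)$, and let $\mathbf f(X)$ be the vector field of (11). Then

$$
\dot X=\mathbf f(X)-\bar pS_1\big[(1,\gamma^2)+O(|X|)\big]+o(K_L).
$$

*The bottleneck.* The left null vector of $\mathbf A$ is $\ell=(-h\gamma^2,\,h-1)$, and

$$
-\ell\cdot(1,\gamma^2)=\gamma^2>0 .
$$

The right null vector $e_0=P'(\gamma)$ has components of signs $(-,+)$, so $\ell\cdot e_0>0$. The stable eigenvector $e_1$ is orthogonal to $\ell$, so its components have the same sign.

At the point $P(\gamma')$, the vector field equals $(0,\alpha_c-\Phi(\gamma'))$. Differentiating this twice at $\gamma'=\gamma$ gives

$$
\ell\cdot\mathbf f''(e_0,e_0)=-(h-1)\Phi''(\gamma)>0 .
$$

Writing $X=\xi e_0+\omega e_1$, we obtain

$$
\dot\xi=c_1\xi^2+O(|\xi|^3+|\xi\omega|+\omega^2)+\varepsilon(t),\qquad
\dot\omega=-c_2\omega+O(\xi^2+\omega^2)+O(K_L),
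$$

where $c_1,c_2>0$ and $\varepsilon(t)\asymp K_L$ is positive.

The solution of (11) approaches $P(\gamma)$ with $X$ of signs $(+,-)$. It therefore has $\xi<0$ and does not lie on the stable manifold. By the center manifold theorem (Carr, 1981), it approaches a center manifold exponentially fast, while $|\xi|\asymp1/t$. Thus $\omega=O(\xi^2)$ along it.

Choose in turn $C_1$ large, $\epsilon$ small, $t_0$ large, $C_2$ large and $L$ large. At time $t_0$ the true solution then has $-\epsilon<\xi<-c$ and lies in the region

$$
|\xi|\le\epsilon,\qquad|\omega|\le C_1\xi^2+C_2K_L .
$$

In this region $\dot\xi\asymp\xi^2+K_L$, because $|\xi|K_L=o(\xi^2+K_L)$. The term $-c_2\omega$ prevents exit through the sides where $|\omega|$ attains its bound. The solution therefore exits through $\xi=\epsilon$, at a time

$$
t_1\asymp K_L^{-1/2}=e^{L^2/16}.
$$

Until then $\bar z\ge cL$, so $T\ge t_1$.

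*The collapse.* At time $t_1$ we have $X=\epsilon e_0+O(\epsilon^2)+O(K_L)$. This point has smaller $m$ and larger $n$ than $P(\gamma+\epsilon/2)$.

The solution of (11) from $P(\gamma+\epsilon/2)$ starts with $\dot m=0<\dot n$, so it is monotone and moves away from $P(\gamma)$. Since $P(\gamma)$ is the only equilibrium with $m>0$, this solution has $m\to0$. By comparison, the solution of (11) from the exit point reaches $m\le c_0G(1)/2$ in a bounded time.

During this bounded time, $m$ stays bounded below, because $\dot m\ge-m$. Lemma 2 and (F.3) give

$$
\dot D\le C(D+K(z)),\qquad|\dot z|\le C(D+K(z)).
$$

So $D+\kappa=O(K_L)$, and the true pair $(m,n)$ follows (11) up to $O(K_L)$. We thus reach $\mu((1,\infty))\le m\le c_0G(1)$. Lemma 3 with $\Lambda=1$ gives $T\le t_1+O(\ln L)$, which proves Theorem 3(b). ∎
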